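\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Abelian Sections and the Number of Subgroups]
{Abelian Sections and the Number of Subgroups\\ in Chevalley Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}

\newcommand\bG{\mathbf G}
\newcommand\bU{\mathbf U}
\newcommand\bQ{\mathbf Q}
\newcommand\F{\mathbb F}
\newcommand\fu{\mathfrak u}
\newcommand\fh{\mathfrak h}
\newcommand\fm{\mathfrak m}
\newcommand\fk{\mathfrak k}
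\newcommand\fl{\mathfrak l}

\begin{document}

\begin{abstract}
We determine the sectional $p$-rank $s$ of every finite Chevalley or
Steinberg group of characteristic $p$, and we prove that such a group has
$p^{s^2/4+O(s^{5/3})}$ subgroups. This is the counterpart in Lie type of
Pyber's conjecture on symmetric groups. As an application, a finite simple
group $S$ has at most $|S|^{(1/36+o(1))\log_2|S|}$ subgroups, and the
constant $1/36$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a finite group $X$ let $\sub(X)$ be the number of its subgroups.
The \emph{sectional $p$-rank} of $X$ is the largest $s$ such that some
subgroup of $X$ has an elementary abelian quotient of order $p^s$.
Counting subspaces of that quotient gives
\begin{equation}
\label{e:lower}
\sub(X) \ge p^{\lfloor s^2/4 \rfloor}.
\end{equation}
Pyber \cite{Pyber} conjectured that for the symmetric group of degree $m$
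and $p=2$ this bound has the correct leading term, so that there are
$2^{m^2/16+o(m^2)}$ subgroups. This was proved by Roney-Dougal and Tracey
\cite{RDT}.

Here we settle the same question for the finite groups of Lie type, with
the exception of the family ${}^2F_4$. The best upper bounds we know of in
the literature are the general ones, namely
$|X|^{(1/4+o(1))\log_2|X|}$ for an arbitrary group, due to Borovik, Pyber
and Shalev \cite{BPS}, and $p^{n^2/4+O(n)}$ for a group of order $p^n$.
In large rank, even the second of these, applied to a Sylow $p$-subgroup,
gives an exponent about four times too large.

The first task is to find $s$. The largest abelian unipotent
\emph{subgroups} are known from the work of Malcev \cite{Malcev},
Barry \cite{Barry}, Wong \cite{Wong} and Vdovin \cite{Vdovin}.
For sections, the value $\lfloor m^2/4\rfloor$ is known for
$\mathrm{GL}_m(p)$, see \cite{Patterson} for $p$ odd, but we are not aware
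of a result covering all types. We show that in every Chevalley or
Steinberg group an abelian $p$-section of largest order occurs as an
elementary abelian quotient of the unipotent radical of a parabolic
subgroup, and we compute this order (Theorem \ref{t:rank}). There is no
restriction on the field. For the Suzuki and Ree groups we give upper
bounds (Proposition \ref{p:ree}).

The second task is to show that the abelian sections account for the
leading term. We do this for an arbitrary finite $p$-group
(Proposition \ref{p:count}). Together the two steps give our main result,
\[
\sub(G) = p^{s^2/4+O(s^{5/3})},
\]
uniformly in the rank, the field and the characteristic
(Theorem \ref{t:main}). For ${}^2F_4$ we do not obtain the leading
coefficient. Our bound in that case is still strong enough to show that,
for simple groups, the optimal constant in the theorem of Borovik, Pyber
and Shalev is $1/36$ (Corollary \ref{c:simple}).

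The passage from subgroups to sets of roots by means of leading terms is
Malcev's method. In the counting argument we twice choose a subgroup that
maximizes a weighted measure, in the manner of Chermak and Delgado
\cite{CD}, and we use ideas of Sims \cite{Sims}, B.\,H.~Neumann \cite{BHN}
and P.\,M.~Neumann \cite{PMN}. The classification of the finite simple
groups enters only in Section \ref{sec:main}.

\smallskip

Throughout, $k$ is an algebraic closure of $\F_p$ and $\bG$ is a simple
algebraic group of rank $r$ over $k$. We let $F$ be a Steinberg
endomorphism of $\bG$ and put $G=\bG^F$. We call $G$ \emph{ordinary} if
$F$ is the Frobenius map of an $\F_q$-structure on $\bG$. These are the
Chevalley groups and the Steinberg groups ${}^2A_r(q)$, ${}^2D_r(q)$,
${}^3D_4(q)$, ${}^2E_6(q)$. Otherwise $G$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or
${}^2F_4(q)$, and $F^2$ is the Frobenius map of the split
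$\F_q$-structure. In all cases we write $q=p^f$.

Fix an $F$-stable maximal torus in an $F$-stable Borel subgroup with
unipotent radical $\bU$. Then $U=\bU^F$ is a Sylow $p$-subgroup of $G$.
Let $\Psi$ be the root system, $\Psi^+$ the set of positive roots, and
$x_\alpha(c)$ the root elements. Simple roots are numbered as in
\cite{Bourbaki}. The Lie algebra $\fu$ of $\bU$ has a basis $e_\alpha$,
$\alpha\in\Psi^+$, with
$[e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}$ whenever
$\alpha+\beta$ is a root. Here $N_{\alpha,\beta}=\pm(m+1)$, where $m$ is
maximal with $\beta-m\alpha\in\Psi$.

For a finite $p$-group $X$ we put
\[
\ab(X)=\max\{\log_p|H:H'| \mid H\le X\}.
\]
Thus $p^{\ab(X)}$ is the largest order of an abelian section of $X$.
All implied constants are absolute. The standard facts on groups of Lie
type that we use can be found in \cite{Carter} and \cite{Steinberg}.

\section{Abelian Sections of Unipotent Subgroups}
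\label{sec:rank}

Call $A\subseteq\Psi^+$ \emph{sum-free} if there are no
$\alpha,\beta\in A$ with $\alpha+\beta\in A$ and
$p\nmid N_{\alpha,\beta}$. Define $\sigma=\sigma(\Psi)$ as follows.
\[
\begin{array}{c|cccccccc}
\Psi & A_r & B_r,\ C_r & D_r & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
\rule{0pt}{14pt}\sigma & \lfloor (r+1)^2/4\rfloor & r(r+1)/2 &
\lfloor r^2/2\rfloor & 20 & 35 & 64 & 14 & 4
\end{array}
\]
By inspection,
\begin{equation}
\label{e:dim}
3\sigma\le\dim\bG\le 4\sigma .
\end{equation}

\begin{lemma}
\label{l:roots}
If $A\subseteq\Psi^+$ is sum-free, then $|A|\le\sigma$. In type $F_4$,
at most $8$ members of $A$ are short.
\end{lemma}

\begin{proof}
The two simple roots of an irreducible system of rank $2$ have a root as
their sum but not as their difference. Hence $A$ has the following
property.
\begin{itemize}
\item[$(*)$] If a plane meets $\Psi$ in a system of type $A_2$ or $B_2$,
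then some positive root in this plane is not in $A$.
\end{itemize}
Except in type $G_2$ we use nothing but $(*)$.

\emph{Type $A_r$.} View $A$ as a graph on $r+1$ vertices. By $(*)$ it has
no triangle, so Mantel's theorem gives
$|A|\le\lfloor (r+1)^2/4\rfloor$.

\emph{Types $B_r$, $C_r$, $D_r$.} We use the usual coordinates
$\varepsilon_i$ and induct on $r\ge0$. Let $m_{ij}\in\{0,1,2\}$ be the
number of members of $A$ of the form $\pm\varepsilon_i\pm\varepsilon_j$.
If all $m_{ij}\le1$, then $|A|\le\binom r2$ in type $D_r$ and
$|A|\le\binom r2+r$ in the other two types, as required.

Suppose that $m_{ij}=2$, and let $l\ne i,j$. A root
$\pm\varepsilon_i\pm\varepsilon_l$ and a root
$\pm\varepsilon_j\pm\varepsilon_l$ span a system of type $A_2$ whose third
positive root is of the form $\pm\varepsilon_i\pm\varepsilon_j$.
So $m_{il}m_{jl}=0$, and $m_{il}+m_{jl}\le2$. In types $B_r$ and $C_r$,
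property $(*)$ also shows that $A$ does not contain multiples of both
$\varepsilon_i$ and $\varepsilon_j$. Therefore the number of members of $A$
involving $\varepsilon_i$ or $\varepsilon_j$ is at most $2r-2$ in type
$D_r$, and at most $2r-1$ otherwise. These are the differences between the
values of $\sigma$ in ranks $r$ and $r-2$, so induction applies.

\emph{Types $E_6$, $E_7$, $E_8$.} Normalize so that $(\alpha,\alpha)=2$,
and let $h=12,18,30$ be the Coxeter number. Given $\alpha\in A$, there are
$2h-4$ other positive roots not orthogonal to $\alpha$
\cite[VI, \S1.11]{Bourbaki}. They fall into $h-2$ pairs, each of which
forms together with $\alpha$ the positive roots of a system of type $A_2$.
By $(*)$, each pair has at most one member in $A$, so
\begin{equation}
\label{e:frame}
\sum_{\beta\in A}(\alpha,\beta)^2\le 4+(h-2).
\end{equation}
We now argue as for the Welch bound \cite{Welch}. The symmetric operator
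$R\colon v\mapsto\sum_{\alpha\in A}(v,\alpha)\alpha$ on $\mathbb R\Psi$
satisfies
\[
4|A|^2=(\tr R)^2\le r\tr(R^2)
=r\sum_{\alpha,\beta\in A}(\alpha,\beta)^2\le r(h+2)|A| .
\]
Thus $|A|\le r(h+2)/4$, which is $21$, $35$, $64$, respectively.

Suppose that $|A|=21$ in type $E_6$. Then \eqref{e:frame} is an equality
for all $\alpha\in A$, so every system of type $A_2$ has $0$ or $2$
positive roots in $A$. By induction on the height, the indicator function
of $A$ is the restriction to $\Psi^+$ of a homomorphism
$\chi\colon\mathbb Z\Psi\to\mathbb Z/2\mathbb Z$. But the sum of the
positive roots of $E_6$ is
\[
2(8\alpha_1+11\alpha_2+15\alpha_3+21\alpha_4+15\alpha_5+8\alpha_6).
\]
Applying $\chi$ shows that $|A|$ is even, a contradiction.

\emph{Type $F_4$.} The positive roots of each length fall into three sets
of four mutually orthogonal roots, which we call frames. Up to signs, the
long frames are the sets
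$\{\varepsilon_i\pm\varepsilon_j,\ \varepsilon_l\pm\varepsilon_m\}$ with
$\{i,j,l,m\}=\{1,2,3,4\}$. The short frames consist of the
$\varepsilon_i$, and of the roots
$\frac12(\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$
with an even, respectively odd, number of minus signs. Two roots of the
same length in different frames span a system of type $A_2$ whose third
positive root lies in the remaining frame. So each root of one frame
defines a bijection between the other two frames of its length.

If $A$ meets all three frames of one length, then by $(*)$ any two of them
together contain at most $4$ members of $A$. In that case $A$ has at most
$6$ roots of this length. Consequently $A$ has at most $8$ roots of either
length, and if it has at least $7$, then it contains a whole frame of that
length.

The union of a long and a short frame contains the positive roots of a
system of type $B_2$. Indeed, by symmetry we may take the long frame
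$\{\varepsilon_1\pm\varepsilon_2,\ \varepsilon_3\pm\varepsilon_4\}$. The
planes spanned by $\varepsilon_1+\varepsilon_2$ and each of its other three
members are of type $B_2$, and their pairs of short positive roots lie in
the three different short frames. By $(*)$, the set $A$ cannot contain a
frame of each length, so $|A|\le 8+6$.

\emph{Type $G_2$.} Let $\alpha$ be the short and $\beta$ the long simple
root. The set $A$ contains neither $\{\alpha,\beta,\alpha+\beta\}$ nor
$\{\beta,3\alpha+\beta,3\alpha+2\beta\}$. So $|A|\ge5$ forces
$A=\Psi^+\setminus\{\beta\}$. This set is not sum-free, since $p$ cannot
divide both $N_{\alpha,\alpha+\beta}=\pm2$ and
$N_{\alpha,2\alpha+\beta}=\pm3$.
\end{proof}

By an \emph{$\F_q$-form} of $\fu$ we mean a Lie subring which is the
$\F_q$-span of a $k$-basis of $\fu$. In the next lemma $\fh$ need not be
an $\F_q$-subspace.

\begin{lemma}
\label{l:lie}
Let $\fh$ be a Lie subring of an $\F_q$-form $\fu_0$ of $\fu$. Suppose that
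$\fh$ lies in the span of the $e_\alpha$ with $\alpha$ in a subset $\Theta$
of $\Psi^+$. Then there is a sum-free set $A\subseteq\Theta$ with
$|\fh:[\fh,\fh]|\le q^{|A|}$.
\end{lemma}

\begin{proof}
Let $\phi$ be the automorphism of the Lie ring $\fu$ which raises the
coordinates with respect to the $e_\alpha$ to the power $p$. The map
$x\mapsto(x,\phi(x),\dots,\phi^{f-1}(x))$ extends to a homomorphism of Lie
algebras
\[
\iota\colon k\otimes_{\F_p}\fu_0\longrightarrow\fu^{\oplus f}.
\]
This is an isomorphism. For each $\phi^i$ maps an $\F_q$-basis of $\fu_0$
to a $k$-basis of $\fu$, and the matrix $(c_j^{p^i})$ is invertible when
$c_1,\dots,c_f$ is a basis of $\F_q$ over $\F_p$. Put
$\fm=\iota(k\otimes\fh)$. Then
$\log_p|\fh:[\fh,\fh]|=\dim\fm-\dim[\fm,\fm]$.

The algebra $\fu^{\oplus f}$ is graded by $(\mathbb Z\Psi)^f$. Its
non-zero components are lines $ke_\mu$, where $\mu$ runs through $f$
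disjoint copies of $\Psi^+$. Choose a translation invariant total order on
$(\mathbb Z\Psi)^f$, and call the least weight occurring in a non-zero
vector its leading weight. Let $\Sigma$ and $\Sigma'$ be the sets of
leading weights of $\fm$ and $[\fm,\fm]$. Then $\Sigma'\subseteq\Sigma$ and
$\dim\fm-\dim[\fm,\fm]=|\Sigma\setminus\Sigma'|$.

If $x,y\in\fm$ have leading weights $\mu,\nu$ and $[e_\mu,e_\nu]\ne0$, then
$[x,y]$ has leading weight $\mu+\nu$, so that $\mu+\nu\in\Sigma'$. Hence
$\Sigma\setminus\Sigma'$ meets each of the $f$ copies of $\Psi^+$ in a
sum-free subset of $\Theta$. Take $A$ to be the largest of these.
\end{proof}

Let $\ell$ be a linear form on $\mathbb R\Psi$ which is positive on
$\Psi^+$. For $t>0$ let $\bU_t$ and $\bU_{t+}$ be the products of the root
subgroups with $\ell(\alpha)\ge t$ and $\ell(\alpha)>t$, respectively. By
the Chevalley commutator formula, $x_\alpha(c)\mapsto ce_\alpha$ identifies
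the graded Lie ring $\bigoplus_t\bU_t/\bU_{t+}$ with $\fu$. For a finite
subgroup $H$ of $\bU$, the images of the groups $H\cap\bU_t$ span a Lie
subring $\gr H$ of order $|H|$, and $[\gr H,\gr H]\le\gr(H')$. Thus
\begin{equation}
\label{e:gr}
|H:H'|\le|\gr H:[\gr H,\gr H]|.
\end{equation}

\begin{thm}
\label{t:rank}
Let $G$ be ordinary. Then $|H:H'|\le q^\sigma$ for every $p$-subgroup $H$
of $G$, and the unipotent radical of some parabolic subgroup of $G$ has an
elementary abelian quotient of order $q^\sigma$. In particular, $\ab(U)$
and the sectional $p$-rank of $G$ are both equal to $f\sigma$.
\end{thm}

\begin{proof}
We may assume that $H\le U$. Take $\ell$ to be the height. Then $F$
preserves each $\bU_t$ and induces a bijective $q$-semilinear map on $\fu$
which respects the bracket. Its fixed points make up an $\F_q$-form
containing $\gr H$. The upper bound now follows from \eqref{e:gr} and
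Lemmas \ref{l:lie} and \ref{l:roots}.

Let $J$ be a set of simple roots which is stable under the symmetry induced
by $F$. The level of a root is the sum of its coefficients at the members
of $J$. Let $\bQ_i$ be the product of the root subgroups of level at least
$i$. Then $\bQ_1^F$ is the unipotent radical of a parabolic subgroup of
$G$. By Lang's theorem, $\bQ_1^F/\bQ_2^F=(\bQ_1/\bQ_2)^F$ is elementary
abelian of order $q^d$, where $d$ is the number of roots of level $1$.
The following choices are stable under all automorphisms of the Dynkin
diagram, and each has $d=\sigma$.
\[
\begin{array}{lll}
\Psi & J & d\\ \hline
\rule{0pt}{13pt}A_{2m-1} & \{\alpha_m\} & m^2\\
A_{2m} & \{\alpha_i,\alpha_{2m+1-i}\},\ i=\lceil m/2\rceil\quad &
2i(2m+1-2i)\\
B_r & \{\alpha_i\},\ i=\lceil r/2\rceil & i(2r+1-2i)\\
C_r & \{\alpha_r\} & r(r+1)/2\\
D_r,\ r\ge4 & \{\alpha_i\},\ i=\lfloor r/2\rfloor & 2i(r-i)\\
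E_6,\ E_7,\ G_2\quad & \{\alpha_2\} & 20,\ 35,\ 4\\
E_8,\ F_4 & \{\alpha_1\} & 64,\ 14
\end{array}
\]
Every $p$-section of $G$ is isomorphic to a section of $U$, so the last
assertion follows.
\end{proof}

\begin{ex}
\label{ex:E}
Abelian sections can be much larger than abelian subgroups. The largest
abelian $p$-subgroups of $E_6(q)$, $E_7(q)$ and $E_8(q)$ have orders
$q^{16}$, $q^{27}$ and $q^{36}$, see \cite{Vdovin}. The largest abelian
$p$-sections have orders $q^{20}$, $q^{35}$ and $q^{64}$.
\end{ex}

\section{Abelian Sections in Suzuki and Ree Groups}
\label{sec:ree}

For these groups $F$ does not preserve the filtration by height. With a
different choice of $\ell$, only the short roots survive in $\gr H$.

\begin{prop}
\label{p:ree}
If $G$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, then $\ab(U)$ is at
most $f+1$, $2f$ or $8f$, respectively.
\end{prop}

\begin{proof}
Let $H\le U$. In type ${}^2B_2$ the group $U$ has an elementary abelian
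subgroup $Z$ of order $q$ such that $|C_U(x)|=2q$ for all
$x\in U\setminus Z$, see \cite{Suzuki}. If $H\le Z$ there is nothing to
prove. Otherwise choose $x\in H\setminus Z$. Its class in $H$ lies in
$xH'$, so $|H:H'|\le|C_H(x)|\le2q$.

In the other two cases we may take
$F(x_\alpha(c))=x_{\bar\alpha}(\pm c^{q_\alpha})$ and
$F^2(x_\alpha(c))=x_\alpha(c^q)$. Here the $q_\alpha$ are powers of $p$,
and $\alpha\mapsto\bar\alpha$ is a permutation of $\Psi^+$ which
interchanges long and short roots. There is an isometry $\rho$ of order $2$
such that $\bar\alpha$ is always a positive multiple of $\rho(\alpha)$.
Put $\ell=\hgt+\hgt\circ\rho$. Then $\ell$ is positive on $\Psi^+$. We have
$\ell(\bar\alpha)=\ell(\alpha)/\sqrt p$ if $\alpha$ is long, and
$\ell(\bar\alpha)=\sqrt p\,\ell(\alpha)$ if $\alpha$ is short.

Let $u=\prod_{\ell(\alpha)\ge t}x_\alpha(c_\alpha)$ lie in $H$. Then
$F(u)\in\bU_{t/\sqrt p}$, and its image in degree $t/\sqrt p$ is
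$\sum\pm c_\alpha^{q_\alpha}e_{\bar\alpha}$, summed over the long roots
$\alpha$ with $\ell(\alpha)=t$. This image is zero, because
$F(u)=u\in\bU_t$. So these $c_\alpha$ vanish. Since $u$ is also fixed by
$F^2$, we conclude that $\gr H$ lies in the $\F_q$-span of the $e_\alpha$
with $\alpha$ short.

In type $F_4$ a sum-free set of short roots has at most $8$ members, by
Lemma \ref{l:roots}. In type $G_2$ we have $p=3$ and
$N_{\alpha_1,\alpha_1+\alpha_2}=\pm2$, so it has at most $2$. Now apply
\eqref{e:gr} and Lemma \ref{l:lie}.
\end{proof}

\begin{rem}
\label{r:ree}
The groups ${}^2B_2(q)$ and ${}^2G_2(q)$ have elementary abelian subgroups
of orders $q$ and $q^2$, see \cite{Suzuki} and \cite{Ward}. So the first
bound is sharp to within $1$, and the second is exact. We do not claim that
the third is sharp.
\end{rem}

\section{Subgroups of Finite $p$-Groups}
\label{sec:pgroups}

In this section we show that a subgroup of a $p$-group can be described by
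a subgroup of an abelian section together with a small amount of further
information. We begin with some elementary counts.

\begin{lemma}
\label{l:easy}
Let $X$ be a $p$-group of order at most $p^n$, and let $m\ge0$.
\begin{enumerate}
\item For a given subgroup $K$, at most $p^{nm}$ subgroups of $X$ are
generated by $K$ and at most $m$ further elements.
\item At most $p^{nm}$ subgroups of $X$ have index at most $p^m$.
\item If $X$ is abelian, then $\sub(X)\le 2^np^{n^2/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. A subgroup of index at most $p$ is the kernel of one of
at most $p^n$ homomorphisms to $\mathbb Z/p\mathbb Z$, and (2) follows by
iteration.

For (3) we may assume that $|X|=p^n$. Choose a composition series
$X=X_0>\dots>X_n=1$ and elements $g_i\in X_{i-1}\setminus X_i$. Every
element of $X$ is uniquely of the form $\prod g_i^{m_i}$ with $0\le m_i<p$.
For $H\le X$ let $I$ be the set of $i$ with $H\cap X_{i-1}\nleq X_i$. By
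elimination, for each $i\in I$ there is an element of $H\cap X_{i-1}$ with
$m_i=1$ and $m_l=0$ for all other $l\in I$. These elements generate $H$.
For given $I$ they can be chosen in at most $p^{|I|(n-|I|)}$ ways.
\end{proof}

For an alternating bilinear map $[\ ,\ ]\colon V\times V\to M$, call a
sequence $v_1,\dots,v_j$ in $V$ \emph{free} if the $\binom j2$ vectors
$[v_i,v_l]$ with $i<l$ are linearly independent. For subsets $Y$ and $Z$ of
$V$ we write $[Y,Z]$ for the span of the brackets of their elements.
The next proof follows the pattern of P.\,M.~Neumann's theorem on commuting
probability \cite{PMN}.

\begin{lemma}
\label{l:bilinear}
Let $[\ ,\ ]\colon V\times V\to M$ be an alternating bilinear map of finite
$\F_p$-spaces, and let $j\ge2$. If there is no free sequence of length $j$,
then $V$ has a subspace $V_0$ with $\codim V_0\le70j^2$ and
$\dim[V_0,V_0]\le70j^2$.
\end{lemma}

\begin{proof}
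Choose $v_1,\dots,v_j\in V$ independently and uniformly at random. Their
brackets satisfy a linear relation in which some $[v_i,v_l]$ has
coefficient $1$. If $Z$ is the span of the other $j-2$ vectors, this
relation shows that
\[
[v_i+z,v_l+z']\in[Z,Z]\quad\text{for some } z,z'\in Z.
\]
There are $\binom j2$ pairs $i<l$. Once the other vectors are given, there
are at most $p^{2j-4}$ pairs $(z,z')$, and for each of them
$(v_i+z,v_l+z')$ is uniformly distributed in $V\times V$. As
$\binom j2p^{2j-4}\le p^{3j}$, there is a subspace $M_1$ of $M$ with
$\dim M_1\le j^2$ such that $[x,x']\in M_1$ for a proportion at least
$p^{-3j}$ of all pairs $(x,x')$.

Put $b(x)=\dim\bigl(([x,V]+M_1)/M_1\bigr)$. The function $b$ is subadditive
and is invariant under non-zero scalars. The proportion just obtained is
the mean of $p^{-b(x)}$. Hence the set $D=\{x\mid b(x)\le3j\}$ satisfies
\[
|D|/|V|\ge p^{-3j}-p^{-3j-1}\ge p^{-3j-1}.
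\]
Let $E=\{x\mid b(x)\le6j\}$, and let $Y$ be a subspace which is maximal
subject to $Y\cap E=\{0\}$. The translates $y+D$ with $y\in Y$ are
disjoint, so $\dim Y\le3j+1$. By maximality, $V=E+Y$.

Let $Y_1$ be the span of those $y\in Y$ with $b(y)\le18j$. If $e,e'\in E$,
then $e+e'=e''+y$ with $e''\in E$ and $y\in Y$, and subadditivity gives
$y\in Y_1$. Thus $V_1=E+Y_1$ is a subspace. It has codimension at most
$3j+1$, because $V_1+Y=V$. The subspace $M_2=M_1+[Y_1,V]$ has dimension at
most $j^2+18j(3j+1)$.

For the rest of the proof we compute modulo $M_2$. Then
$\dim[x,V_1]\le6j$ for all $x\in V_1$. Choose $x_0\in V_1$ for which this
dimension is largest, and choose $u_1,\dots,u_d\in V_1$ such that the
$[x_0,u_i]$ form a basis of $[x_0,V_1]$. The subspace
\[
V_0=\{x\in V_1\mid [x,u_i]=0\text{ for all } i\}
\]
has codimension at most $36j^2$ in $V_1$. For $x\in V_0$ we have
$[x_0+x,V_1]\supseteq[x_0,V_1]$, and equality holds by the choice of $x_0$.
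Therefore $[V_0,V_1]\subseteq[x_0,V_1]$.

Altogether $\codim V_0\le36j^2+3j+1$, and $[V_0,V_0]$ has dimension at most
$\dim M_2+6j\le55j^2+24j$ in $M$. Both numbers are at most $70j^2$.
\end{proof}

The idea of recovering a derived subgroup from a subgroup with few
generators is due to Sims \cite{Sims}. We show that this becomes possible
after passing to a subgroup of small index.

\begin{lemma}
\label{l:sims}
Let $H$ be a $p$-group of order at most $p^n$ and let $t\ge1$ be an
integer. There are subgroups $L\le K\le H$ such that $|H:K|\le p^{n/t}$,
$L'=K'$, and $L$ is generated by $O(\sqrt{nt}+t)$ elements.
\end{lemma}

\begin{proof}
Choose $K\le H$ with $|K|^t/|K'|$ maximal. Comparison with $H$ gives
$|H:K|^t\le|H':K'|\le p^n$. Comparison with the subgroups of $K$ gives
\begin{equation}
\label{e:stable}
|K':K_0'|\le|K:K_0|^t\quad\text{for all } K_0\le K.
\end{equation}
Let $V=K/\Phi(K)$ and $M_0=K'/[K',K](K')^p$. Commutation induces an
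alternating bilinear map $V\times V\to M_0$ whose values span $M_0$.

Let $M$ be a quotient of $M_0$, of dimension $m$, and consider the induced
map to $M$. Applying \eqref{e:stable} to the preimage of a subspace $V_0$
of $V$, we get
\[
m\le\dim[V_0,V_0]+t\codim V_0 .
\]
By Lemma \ref{l:bilinear}, there is therefore a free sequence of length
$j\ge2$ whenever $m>140tj^2$.

Put $T=141t$. If $m\ge4T$, choose a free sequence of length
$j=\lfloor\sqrt{m/T}\rfloor$ and factor its brackets out of $M$. The new
dimension is $m'=m-\binom j2$. Since $\binom j2\ge j^2/4$ and
$j\ge\frac12\sqrt{m/T}$, we have
\[
\sqrt m-\sqrt{m'}\ge\frac{j^2}{8\sqrt m}\ge\frac{j}{16\sqrt T}.
\]
Starting from $M_0$ and repeating this step, we reach a quotient of
dimension less than $4T$ after choosing at most $16\sqrt{nT}$ vectors in
all. With at most $8T$ more, the brackets of the chosen vectors span $M_0$.
Let $L$ be generated by lifts of these vectors to $K$.

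The equality $L'=K'$ now follows in the standard way. Let
$\bigoplus\fk_i$ be the Lie ring of the lower central series of $K$, and
let $\bigoplus\fl_i$ be the subring generated by the image $\fl_1$ of $L$.
We have $\fl_2+p\fk_2=\fk_2$, so $\fl_2=\fk_2$. If $\fl_i=\fk_i$ with
$i\ge2$, then the Jacobi identity gives
\[
\fk_{i+1}=[[\fl_{i-1},\fl_1],\fk_1]
\subseteq[\fk_i,\fl_1]+[\fl_{i-1},\fk_2]\subseteq\fl_{i+1}.
\]
Hence $L'$ covers $\fk_i$ for every $i\ge2$.
\end{proof}

Our next lemma is a variant of B.\,H.~Neumann's argument with a conjugacy
class of maximal size \cite{BHN}. For a qualitative statement of the same
kind see \cite{DS}. We need bounds whose exponents do not depend on $p$.

\begin{lemma}
\label{l:neumann}
Let $A$ be an abelian subgroup of a finite $p$-group $C$, and let $t\ge1$
be an integer. Suppose that every element of $A$ has at most $p^t$
conjugates in $C$. Then there are subgroups $A_1\le A\le C_1\le C$ and a
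normal subgroup $W$ of $C_1$ such that $[A_1,C_1]\le W$ and
\[
|A:A_1|\le p^{t(t+1)},\qquad |C:C_1|\le p^{t+1},\qquad |W|\le p^t .
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of $c\in C$ with $|A:C_A(c)|\le p^t$. Counting the
commuting pairs in $A\times C$ in two ways gives
\[
p^{-t}|A||C|\le|A||D|+p^{-t-1}|A||C| .
\]
So $C_1=\langle D\rangle$ has index at most $p^{t+1}$ in $C$, and it
contains $A$.

Among all pairs consisting of an element $x\in A$ and a subgroup
$Y\le C_1$, choose one for which
\[
|x^Y|^{t+1}\,|C_A(Y)|
\]
is maximal. Put $\Omega=x^Y$ and $A_1=C_A(Y)$. Then $|\Omega|\le p^t$, and
comparison with $Y=1$ gives $|A:A_1|\le p^{t(t+1)}$.

Let $z\in A_1$ and $c\in D$, and put $Y_c=\langle Y,c\rangle$. Then
$|C_A(Y_c)|\ge p^{-t}|A_1|$. The $Y_c$-orbit of $zx$ contains
$(zx)^Y=z\Omega$. If it were larger, it would have at least $p|\Omega|$
elements, and the pair $(zx,Y_c)$ would contradict our choice. So $z\Omega$
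is invariant under conjugation by every $c\in D$, and hence by $C_1$.
Taking $z=1$, the same holds for $\Omega$.

It follows that $z^c\Omega=z\Omega$ for all $z\in A_1$ and $c\in C_1$.
Thus $[A_1,C_1]$ lies in $W=\{w\in C_1\mid w\Omega=\Omega\}$. This subgroup
is normal in $C_1$, and $|W|\le|\Omega|$ because $W$ acts freely on
$\Omega$.
\end{proof}

\begin{prop}
\label{p:count}
Let $X$ be a group of order $p^n$ and let $a=\ab(X)$. Then
\[
\sub(X)\le p^{a^2/4+O(n^{5/3})}.
\]
\end{prop}

\begin{proof}
We may assume that $n\ge1$. Put $t=\lceil n^{1/3}\rceil$.

We first count the abelian subgroups $A$ of a given section $Q$ of $X$.
Start with $C=Q$. As long as some $x\in A$ has more than $p^t$ conjugates
in $C$, replace $C$ by $C_C(x)$. (A greedy step of this sort is familiar
from the method of Kleitman and Winston \cite{KW}.) The process ends with a
subgroup $C\ge A$ which is the centralizer in $Q$ of at most $n/t$
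elements. So there are at most $p^{n^2/t}$ possibilities for $C$.

Let $A_1$, $C_1$ and $W$ be as in Lemma \ref{l:neumann}. We choose the
following subgroups in turn, using Lemma \ref{l:easy} at each stage.
\begin{itemize}
\item There are at most $p^{n(t+1)}$ choices for $C_1$ in $C$, and at most
$p^{nt}$ for $W$.
\item The group $A_1W/W$ lies in $Z(C_1/W)$, which is an abelian section of
$X$. So there are at most $2^ap^{a^2/4}$ choices for $A_1W$.
\item Since $|A_1W:A_1|\le p^t$, there are at most $p^{nt}$ choices for
$A_1$.
\item There are at most $p^{nt(t+1)}$ choices for $A$.
\end{itemize}
Hence $Q$ has at most $p^{a^2/4+O(n^{5/3})}$ abelian subgroups.

Now let $H\le X$, and take $L\le K\le H$ as in Lemma \ref{l:sims}. Since
$L$ has $O(n^{2/3})$ generators, there are at most $p^{O(n^{5/3})}$
possibilities for it. The group $L$ determines the section $Q=N_X(L')/L'$,
and $K/L'$ is an abelian subgroup of $Q$. Finally, $H$ is generated by $K$
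and at most $n/t$ elements. Multiplying the numbers of choices gives the
result.
\end{proof}

\section{Subgroups of Finite Groups of Lie Type}
\label{sec:main}

To pass from $U$ to $G$ we use a theorem of Kov\'acs and Robinson
\cite{KR}, which depends on the classification of the finite simple groups.
It states that a finite completely reducible linear group of degree $m$,
over any field, can be generated by $\lfloor 3m/2\rfloor$ elements.

\begin{lemma}
\label{l:reduce}
We have $\sub(G)\le|G|^{50r}\sub(U)$.
\end{lemma}

\begin{proof}
There is a homomorphism $\pi\colon\bG\to\mathrm{PGL}_m(k)$ with central
kernel and $m\le31r$: use the natural module in the classical types and the
adjoint module otherwise. Let $H\le G$, and let $\widetilde H$ be the
preimage of $\pi(H)$ in $\mathrm{SL}_m(k)$. This is a finite group. It acts
on the direct sum of its composition factors on $k^m$ with kernel
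$O_p(\widetilde H)$. So $\widetilde H/O_p(\widetilde H)$, and with it
$\pi(H)/O_p(\pi(H))$, is generated by at most $3m/2$ elements.

The group $H\cap\ker\pi$ is a central $p'$-group with at most two
generators. Hence the preimage of $O_p(\pi(H))$ in $H$ is
$O_p(H)\times(H\cap\ker\pi)$. Therefore $H$ is generated by $O_p(H)$ and at
most $3m/2+2\le49r$ further elements. The lemma follows, as $O_p(H)$ is
conjugate to a subgroup of $U$.
\end{proof}

\begin{thm}
\label{t:main}
There is an absolute constant $c$ with the following property. Suppose that
$G$ is not of type ${}^2F_4$. Let $s=f\sigma(\Psi)$ if $G$ is ordinary, let
$s=f$ in type ${}^2B_2$, and let $s=2f$ in type ${}^2G_2$. Then
\[
p^{\lfloor s^2/4\rfloor}\le\sub(G/Z(G))\le\sub(G)\le p^{s^2/4+cs^{5/3}}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{t:rank} and Remark \ref{r:ree}, the group $U$ has an
elementary abelian section of order $p^s$. As $Z(G)$ is a $p'$-group, $U$
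embeds in $G/Z(G)$, and \eqref{e:lower} gives the lower bound.

By Theorem \ref{t:rank} and Proposition \ref{p:ree}, we have
$\ab(U)\le s+1$. The order formulas and \eqref{e:dim} show that
$\log_p|G|=O(s)$ and $r=O(\sqrt s)$. So Proposition \ref{p:count} gives
$\sub(U)\le p^{s^2/4+O(s^{5/3})}$, while $|G|^{50r}\le p^{O(s^{3/2})}$.
Now apply Lemma \ref{l:reduce}.
\end{proof}

\begin{ex}
\label{ex:values}
As $f\to\infty$, the group $E_8(p^f)$ has $p^{(1024+o(1))f^2}$ subgroups.
As $m\to\infty$, the groups $\mathrm{SL}_m(p)$ and $\mathrm{SU}_m(p)$ each
have $p^{(1/64+o(1))m^4}$ subgroups. More generally,
$\sigma/\dim\bG\to1/4$ as $r\to\infty$. So in large rank
\[
\sub(G)=|G|^{(1/64+o(1))\log_p|G|},
\]
uniformly in the type and the field.
\end{ex}

\begin{cor}
\label{c:simple}
Let $S$ be a finite simple group and put $x=\log_2|S|$. Then
\[
\sub(S)\le2^{x^2/36+O(x^{5/3})}.
\]
The constant $1/36$ cannot be lowered.
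\end{cor}

\begin{proof}
We may ignore the groups of prime order and any finite set of groups.
Every subgroup of the alternating group of degree $m$ has at most $m$
generators. So for alternating groups $\log_2\sub(S)\le mx=o(x^2)$.

It remains to treat $S=G/Z(G)$ with $\bG$ simply connected. Put
$n=\log_p|S|$. By the order formulas, $r=O(\sqrt n)$ and
$\log_p|G|=O(n)$. Moreover $n=f\dim\bG+O(r)$ if $G$ is ordinary, whereas
$n$ is within a bounded distance of $5f$, $7f$, $26f$ in types ${}^2B_2$,
${}^2G_2$, ${}^2F_4$, respectively. Theorem \ref{t:rank}, \eqref{e:dim} and
Proposition \ref{p:ree} now give
\[
\ab(U)\le n/3+O(\sqrt n)
\]
in every case. By Proposition \ref{p:count} and Lemma \ref{l:reduce}, we
obtain $\log_p\sub(S)\le n^2/36+O(n^{5/3})$. Since $x=n\log_2p$ and
$\log_2p\ge1$, the stated bound follows.

For $S=\mathrm{SL}_2(2^f)$ we have $x\le3f$ and
$\sub(S)\ge2^{\lfloor f^2/4\rfloor}$, which proves the last assertion.
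\end{proof}

\begin{rem}
\label{r:open}
The error term in Theorem \ref{t:main} absorbs a factor $|G|$. So the
number of conjugacy classes of subgroups of $G$ is also
$p^{s^2/4+O(s^{5/3})}$. We do not know whether the error term can be
reduced to $O(s)$. For ${}^2F_4(2^f)$ our argument gives only the upper
bound $2^{16f^2+O(f^{5/3})}$, and the leading coefficient for this family
remains to be determined.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Barry}
M.\,J.\,J.~Barry, \emph{Large abelian subgroups of Chevalley groups},
J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 59--87.

\bibitem{BPS}
A.\,V.~Borovik, L.~Pyber and A.~Shalev, \emph{Maximal subgroups in finite
and profinite groups}, Trans. Amer. Math. Soc. \textbf{348} (1996),
3745--3761.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI},
Hermann, Paris, 1968.

\bibitem{Carter}
R.\,W.~Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

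\bibitem{CD}
A.~Chermak and A.~Delgado, \emph{A measuring argument for finite groups},
Proc. Amer. Math. Soc. \textbf{107} (1989), 907--914.

\bibitem{DS}
E.~Detomi and P.~Shumyatsky, \emph{On the commuting probability for
subgroups of a finite group}, Proc. Roy. Soc. Edinburgh Sect. A
\textbf{152} (2022), 1551--1564.

\bibitem{KW}
D.\,J.~Kleitman and K.\,J.~Winston, \emph{On the number of graphs without
$4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{KR}
L.\,G.~Kov\'acs and G.\,R.~Robinson, \emph{Generating finite completely
reducible linear groups}, Proc. Amer. Math. Soc. \textbf{112} (1991),
357--364.

\bibitem{Malcev}
A.\,I.~Malcev, \emph{Commutative subalgebras of semi-simple Lie algebras},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{9} (1945), 291--300.

\bibitem{BHN}
B.\,H.~Neumann, \emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

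\bibitem{PMN}
P.\,M.~Neumann, \emph{Two combinatorial problems in group theory},
Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{Patterson}
A.\,R.~Patterson, \emph{The minimal number of generators for $p$-subgroups
of $\mathrm{GL}(n,p)$}, J. Algebra \textbf{32} (1974), 132--140.

\bibitem{Pyber}
L.~Pyber, \emph{Enumerating finite groups of given order},
Ann. of Math. (2) \textbf{137} (1993), 203--220.

\bibitem{RDT}
C.\,M.~Roney-Dougal and G.~Tracey, \emph{Subgroups of symmetric groups:
enumeration and asymptotic properties}, arXiv preprint, 2025.

\bibitem{Sims}
C.\,C.~Sims, \emph{Enumerating $p$-groups},
Proc. London Math. Soc. (3) \textbf{15} (1965), 151--166.

\bibitem{Steinberg}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Suzuki}
M.~Suzuki, \emph{On a class of doubly transitive groups},
Ann. of Math. (2) \textbf{75} (1962), 105--145.

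\bibitem{Vdovin}
E.\,P.~Vdovin, \emph{Large abelian unipotent subgroups of finite Chevalley
groups}, Algebra and Logic \textbf{40} (2001), 292--305.

\bibitem{Ward}
H.\,N.~Ward, \emph{On Ree's series of simple groups},
Trans. Amer. Math. Soc. \textbf{121} (1966), 62--89.

\bibitem{Welch}
L.\,R.~Welch, \emph{Lower bounds on the maximum cross correlation of
signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem{Wong}
W.\,J.~Wong, \emph{Abelian unipotent subgroups of finite orthogonal
groups}, J. Austral. Math. Soc. Ser. A \textbf{32} (1982), 223--245.

\end{thebibliography}

\end{document}
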